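\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ms}[1]{\{\!\{#1\}\!\}}
\newcommand{\Ck}{\mathsf{C}^{k+1}}
\newcommand{\HomInd}{\textup{\textsc{HomInd}}}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\loss}{loss}

\title{A Polynomial Quantum Speed-Up for the Weisfeiler--Leman Algorithm in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two graphs receive equally many homomorphisms from every graph of treewidth at most $k$ precisely when the $k$-dimensional Weisfeiler--Leman algorithm does not tell them apart. Immerman and Lander showed in 1990 that this can be decided in time $O(n^{k+1}\log n)$. We show that, for every $k\geq 2$, a quantum algorithm computes the stable Weisfeiler--Leman colouring of an arbitrary graph in time $O(n^{k+1-\delta})$ for some $\delta=\delta(k)>0$.

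The recent algorithms for $k$-wise matrix products accelerate a single round of refinement, but there may be $\Theta(n^{k-1})$ rounds. We prove that any polynomial saving for one round yields a polynomial quantum saving for the entire computation. The main ingredient is a classical learning procedure. It predicts the outcome of an expensive refinement step from a small sample, unless the linear dependencies of that outcome themselves refine the colouring substantially. The only quantum subroutine is Grover search. We do not obtain a classical speed-up.
\end{abstract}

\section{Introduction}

Homomorphism counts from all graphs determine a graph up to isomorphism~\cite{lovasz}. Restricting the counts to a class $\mathcal F$ gives a relaxation of isomorphism, called \emph{homomorphism indistinguishability over $\mathcal F$}. Seppelt~\cite{seppelt} proved that it can be decided in randomised polynomial time whenever $\mathcal F$ is recognisable and has bounded treewidth. The prototype for that theorem is the class $\mathcal{TW}_k$ of all graphs of treewidth at most~$k$.

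\begin{center}
\fbox{\begin{minipage}{.92\linewidth}
$\HomInd(\mathcal{TW}_k)$\\
\textsc{Input:} Graphs $G$ and $H$ on $n$ vertices.\\
\textsc{Question:} Is $\hom(F,G)=\hom(F,H)$ for every graph $F$ of treewidth at most $k$?
\end{minipage}}
\end{center}

The answer is positive exactly if $G$ and $H$ agree on all sentences of the $(k+1)$-variable counting logic $\Ck$. Equivalently, the $k$-dimensional Weisfeiler--Leman algorithm ($k$-WL) does not distinguish them~\cite{cfi,dvorak,dgr}. This algorithm is a basic tool in isomorphism testing, finite model theory, and graph learning.

Immerman and Lander~\cite{il} implemented $k$-WL in time $O(n^{k+1}\log n)$. We know of no published improvement of this exponent for $k\geq2$, classical or quantum. The recent progress concerns lower bounds. After the hardness results of~\cite{seppelt} and an $n^{\Omega(k)}$ bound~\cite{openai}, Curticapean, Liu, Neuen, and Seppelt~\cite{clns} ruled out time $O(n^{k-1-\varepsilon})$ on deterministic multitape Turing machines for $k\geq3$. Our main result lowers the exponent for quantum algorithms.

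\begin{theorem}\label{thm:main}
For every $k\geq2$ there is a $\delta>0$ such that a bounded-error quantum algorithm computes the $k$-WL partition of any $n$-vertex graph in time $O(n^{k+1-\delta})$. The same bound holds for $\HomInd(\mathcal{TW}_k)$.
\end{theorem}

The model is a classical random access machine whose memory can be read in superposition, see Section~\ref{sec:model}. The bound counts all operations and not only queries.

One round of $k$-WL is essentially a \emph{$k$-wise matrix product}, a generalisation of matrix multiplication studied in~\cite{lvw,bs}. The algorithms behind the recent refutation of the hyperclique hypothesis compute such products polynomially faster than by brute force~\cite{alppw,cimy,fischer,rect}. On its own this does not accelerate $k$-WL, since the number of rounds can be $\Theta(n^{k-1})$~\cite{dn,clns}. Most rounds then change few colours, and each depends on its predecessor. What we prove is the following transfer theorem, which uses fast products as a black box.

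\begin{theorem}\label{thm:transfer}
Let $k\geq2$ and $0<\alpha\leq1$. If $k$-wise matrix products can be computed in time $\Ot(n^{k+1-\alpha})$, then a bounded-error quantum algorithm computes the $k$-WL partition in time $\Ot(n^{k+1-\alpha/(48k)})$.
\end{theorem}

For graphs without very large colour classes, the first part of the proof gives a larger saving and needs no matrix multiplication.

\begin{theorem}\label{thm:classes}
Let $k\geq2$. A bounded-error quantum algorithm computes the $k$-WL partition of a vertex-coloured graph whose colour classes have size at most $f$ in time $\Ot(n^{k+1/2}\sqrt f)$.
\end{theorem}

As in~\cite{il}, Hopcroft's rule~\cite{hopcroft} breaks the computation into steps whose brute-force costs add up to $\Ot(n^{k+1})$. Each step assigns a sum to every tuple in some set. If the sums are short, then Grover search lists the tuples that change colour. If the sums are long and there are many tuples, then a $k$-wise product is affordable. The difficult steps have long sums and few tuples. Neither tool helps here, since most of these tuples may change colour and exact counting admits no polynomial quantum speed-up~\cite{beals}.

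We arrange the outcome of such a step into matrices with many more columns than rows. Every column is then a linear combination of columns with small coefficients on average, and $k$-WL can define these coefficients. If the current colouring already determines most of them, we learn most of the outcome from a sample and find the wrong entries by search. Otherwise, refining by the coefficients makes enough progress to pay for brute force. This dichotomy is Lemma~\ref{lem:learn}.

Listing the wrong entries of a matrix product by quantum search goes back to Buhrman and \v{S}palek~\cite{buhrman}. Matrices definable by the Weisfeiler--Leman algorithm were used to measure its progress in~\cite{lps}. Our learner combines two standard online algorithms~\cite{zinkevich,cms}.

\section{Preliminaries}

We fix $k\geq2$ and a vertex-coloured graph with vertex set $V$ of size $n$. The notation $\Ot$ hides powers of $\log n$ and constants depending on $k$. An event holds \emph{with high probability} if its failure probability can be made smaller than $n^{-a}$ for any prescribed constant $a$. For real arrays, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the entrywise inner product and the Euclidean norm.

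\subsection{Weisfeiler--Leman and Counting Logic}

For $e\in V^k$, let $e[j/z]$ arise from $e$ by replacing the $j$-th entry with $z$. We identify a partition $c$ with a map that names its classes, and put
\[
c[e,z]\coloneqq\bigl(c(e[1/z]),\dots,c(e[k/z])\bigr).
\]
A partition $c$ of $V^k$ is \emph{stable} if the multiset $\ms{c[e,z]: z\in V}$ depends only on $c(e)$. The \emph{$k$-WL partition} is the coarsest stable partition that refines the atomic types, which record colours, equalities, and adjacencies.

\begin{fact}[\cite{cfi}]\label{fact:cfi}
Two $k$-tuples lie in the same class of the $k$-WL partition if and only if they satisfy the same $\Ck$-formulas.
\end{fact}

A set of tuples of length at most $k$, or a function on such a set, is \emph{invariant} if it does not separate tuples that satisfy the same $\Ck$-formulas. The graph is finite, so invariant sets are definable. Renaming variables and applying a counting quantifier gives the following.

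\begin{fact}\label{fact:inv}
Let $e$ range over tuples of length at most $k$. Let each of $f_1(e,z),\dots,f_r(e,z)$ be an invariant function of at most $k$ entries of $(e,z)$, taken in any order. Then
$e\mapsto\ms{(f_1(e,z),\dots,f_r(e,z)):z\in V}$ is invariant.
\end{fact}

To solve $\HomInd(\mathcal{TW}_k)$ it suffices to compute one $k$-WL partition. Add a universal vertex of a fresh colour to each of $G$ and $H$, and take the disjoint union. The two new vertices satisfy the same $\Ck$-formulas if and only if $G$ and $H$ are $\Ck$-equivalent. Indeed, in the bijective game~\cite{hella} with at least three pebbles, Duplicator must respect the component of a pebbled vertex. Conversely, a winning strategy on $G$ and $H$ can be played on both components at once.

\subsection{\texorpdfstring{$k$}{k}-Wise Matrix Products}

The \emph{$k$-wise matrix product} of arrays $a_1,\dots,a_k\colon V^k\to\mathbb Z$ with $O(\log n)$-bit entries is the array
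\[
e\longmapsto\sum_{z\in V}\prod_{j=1}^k a_j(e[j/z]).
\]

\begin{fact}\label{fact:product}
For every $k\geq2$ there is an $\alpha>0$ such that $k$-wise matrix products can be computed in time $\Ot(n^{k+1-\alpha})$.
\end{fact}

The case $k=2$ is due to Strassen~\cite{strassen}. For $k\geq3$, we quote the result from the recent preprints on hypercliques and $k$-wise products~\cite{alppw,cimy,fischer,rect}. It is used only to pass from Theorem~\ref{thm:transfer} to Theorem~\ref{thm:main}.

\subsection{Quantum Search}\label{sec:model}

Our machine is a randomised word RAM that may run quantum circuits. These circuits can read the classical memory in superposition at polylogarithmic cost per access. We need a single quantum subroutine.

\begin{fact}[\cite{grover,bbht}]\label{fact:search}
Suppose that a predicate on $M$ items is computed by a circuit with $T$ gates and memory reads, and that an unknown number $b$ of the items satisfy it. With high probability, these items can be listed in time $\Ot(T\sqrt{M(b+1)})$.
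\end{fact}

Our predicates consist of table look-ups, arithmetic, and sorting. Their circuit size is therefore near-linear in their classical running time.

\subsection{Online Learning}

The following two inequalities hold for arbitrary sequences, including adaptively chosen ones.

\begin{fact}[\cite{zinkevich,cms}]\label{fact:online}\leavevmode
\begin{enumerate}
\item Let $g_1,\dots,g_m$ be vectors of norm at most $B$. Put $A_1=0$ and $A_{t+1}=A_t-\kappa g_t$, where $\kappa=a/(B\sqrt m)$. Then $\sum_t\langle g_t,A_t-A\rangle\leq aB\sqrt m$ whenever $\|A\|\leq a$.
\item Let $J$ be a finite set, let $0<\theta\leq1/2$, and let $\ell_1,\dots,\ell_m\in[-1,1]^J$. Put $\omega_1(j)=1$ and $\omega_{t+1}(j)=\omega_t(j)(1-\theta\ell_t(j))$, and let $p_t=\omega_t/\|\omega_t\|_1$. Then, for every $j\in J$,
\[
\sum_t\bigl(\langle p_t,\ell_t\rangle-\ell_t(j)\bigr)\leq\frac{\ln|J|}{\theta}+\theta\sum_t\ell_t(j)^2.
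\]
\end{enumerate}
\end{fact}
\begin{proof}
For the first claim, sum the identity
$2\kappa\langle g_t,A_t-A\rangle=\|A_t-A\|^2-\|A_{t+1}-A\|^2+\kappa^2\|g_t\|^2$.
For the second, use $e^{-y-y^2}\leq1-y\leq e^{-y}$ for $|y|\leq1/2$ to obtain
\[
\exp\Bigl(-\theta\sum_t\ell_t(j)-\theta^2\sum_t\ell_t(j)^2\Bigr)\leq\|\omega_{m+1}\|_1\leq|J|\exp\Bigl(-\theta\sum_t\langle p_t,\ell_t\rangle\Bigr).\qedhere
\]
\end{proof}

\section{Refinement by Tests}\label{sec:tests}

This section recasts the algorithm of Immerman and Lander as a sequence of \emph{tests}. The later sections show how to perform each test quickly.

A \emph{colouring} consists of a partition of $V^I$ for every $I\subseteq[k]$. For $i\in I$, let $\pi_i\colon V^I\to V^{I\setminus\{i\}}$ omit coordinate $i$. A colouring is \emph{equitable} if, for every class $D\subseteq V^I$ and every $i\in I$, the set $\pi_i(D)$ is a class and all its elements have the same number of preimages in $D$. This number is the \emph{valency} of $D$ in direction $i$. In an equitable colouring, the preimage of a class under $\pi_i$ is a union of classes.

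We maintain an equitable colouring whose classes are invariant. Initially, it is the coarsest equitable colouring that refines the atomic types. Let $f$ be an invariant function on a union of classes of $k$-tuples. An \emph{update by $f$} splits these classes according to $f$ and then passes to the coarsest equitable refinement. The classes stay invariant by Fact~\ref{fact:inv}. An update is specified by listing all parts but one of each class that $f$ splits.

We measure progress by
\[
\mass_c(f)\coloneqq\sum_D\Bigl(|D|-\max_a|D\cap f^{-1}(a)|\Bigr),
\]
where $D$ ranges over the classes of $c$ in the domain of $f$. The \emph{mass of an update} from $c$ to $c'$ is $\mass_c(c'|_{V^k})$. Following a largest part through successive updates shows:
\begin{equation}\label{eq:mass}
\parbox{.85\linewidth}{If a sequence of updates starts at $c$ and makes $f$ constant on classes, then its total mass is at least $\mass_c(f)$.}
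\end{equation}

\begin{lemma}\label{lem:updates}
Every sequence of updates has total mass $O(n^k\log n)$. Together with the initialisation, it can be carried out in time $\Ot(n^k)$ plus time near-linear in the lists that specify the updates.
\end{lemma}
\begin{proof}
A tuple contributes to the mass only if its class shrinks to at most half of its size. This happens at most $k\log_2 n$ times.

Join every tuple to its projections. The resulting graph has $O(n^k)$ edges, and its equitable partitions that respect the sets $V^I$ are the equitable colourings. We run colour refinement with Hopcroft's rule on this graph, see~\cite{bbg}, and treat prescribed splits like any others. If a class on the work list splits, all its parts go on the list. If another class splits, all parts but a largest one do. The class of a tuple halves between any two times it is processed. Hence every edge is inspected $O(\log n)$ times in total.
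\end{proof}

We store classes as arrays and name them by integers of size $O(n^k)$. Every renaming is recorded with a time stamp, so that earlier colourings can be looked up in polylogarithmic time.

The algorithm keeps a queue of subsets of $V^k$. At the start, it contains all classes of $k$-tuples. After an update, it receives copies of all parts but a largest one of each class of $k$-tuples that was split. While the queue is non-empty, the algorithm removes a set $C$ and performs the tests $(C,1),\dots,(C,k)$. To \emph{perform the test} $(C,i)$ means to carry out updates that make
\[
f_{C,i}(e)\coloneqq\ms{c[e,z]: z\in V,\ e[i/z]\in C}
\]
constant on classes, where $c$ is the colouring at the start of the test. This function is invariant by Fact~\ref{fact:inv}. By Lemma~\ref{lem:updates},
\begin{equation}\label{eq:total}
\sum_{\text{tests }(C,i)}|C|=O(n^k\log n).
\end{equation}

\begin{lemma}\label{lem:correct}
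When the algorithm stops, its partition of $V^k$ is the $k$-WL partition.
\end{lemma}
\begin{proof}
The classes are invariant and refine the atomic types. By Fact~\ref{fact:cfi}, it suffices to prove stability.

Let $C_1,\dots,C_k$ be sets that were queued at some time, with $C_i$ queued last. At the start of the test $(C_i,i)$, all of them are unions of classes. After this test, the function
\[
e\longmapsto\sum_{z\in V}\prod_{j=1}^k\mathbf 1_{C_j}(e[j/z])
\]
is therefore constant on classes. By induction on the updates, the indicator function of every class of $k$-tuples is a linear combination of indicator functions of queued sets. By multilinearity, the displayed function is also constant on the final classes when $C_1,\dots,C_k$ are final classes. This is stability.
\end{proof}

For a test $(C,i)$, we write
\[
Y\coloneqq\pi_i(C),\qquad d\coloneqq|C|/|Y|,\qquad\Omega\coloneqq\pi_i^{-1}(Y),\qquad M\coloneqq|\Omega|=|Y|n.
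\]
When $C$ was queued, both $C$ and $Y$ were classes of an equitable colouring. Thus every $y\in Y$ has exactly $d$ preimages in $C$, and $Y$ has a well-defined valency in each direction. We call $d$ the \emph{valency of the test}. The set $\Omega$ is a union of current classes, and $f_{C,i}$ is the empty multiset outside $\Omega$. After $\Ot(|C|)$ preprocessing, one value of $f_{C,i}$ takes time $\Ot(d)$. Brute force thus costs $\Ot(Md)=\Ot(|C|n)$.

Until the proofs of the theorems, we assume that subroutines which succeed with high probability do succeed. We also leave out the total overhead $\Ot(n^k)$ from Lemma~\ref{lem:updates}.

\section{Tests of Small Valency}

When the valency is small, the work spent on a tuple that changes colour can be charged to the mass.

\begin{lemma}\label{lem:thin}
Let $q\geq1$. A test $(C,i)$ of valency $d\leq n/q^2$ can be performed by one update in expected time $\Ot((|C|+\mu)n/q)$, where $\mu$ is the mass of this update.
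\end{lemma}
\begin{proof}
Choose one random number $r\in[0,1)$ with $O(\log n)$ bits. Represent each class $D\subseteq\Omega$ by the element $e_D$ at position $\lfloor r|D|\rfloor$ of its array. Every element is chosen with probability at most $2/|D|$. Use Fact~\ref{fact:search} to list all $e\in\Omega$ with $f_{C,i}(e)\neq f_{C,i}(e_D)$, where $D$ is the class of $e$. Grouping these tuples by class and value specifies the update by $f_{C,i}$.

Let $b$ be the length of the list. Suppose that a class $D$ contributes $\mu_D$ to $\mass_c(f_{C,i})$. If $e_D$ lies in a fixed largest part of $D$, then $D$ contributes $\mu_D$ to $b$. Otherwise it contributes at most $|D|$, and this happens with probability at most $2\mu_D/|D|$. Hence $\E b\leq3\mu$.

The time is $\Ot(|C|+d\sqrt{M(b+1)})$. Since $M\geq n\geq q^2$,
\[
d\sqrt M\leq\frac{Md}{q}=\frac{|C|n}{q}
\qquad\text{and}\qquad
d\sqrt{Mb}\leq\frac{Md}{q}+qdb\leq\frac{(|C|+b)n}{q}.\qedhere
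\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
A class fixes the vertex colour of each coordinate, so every test has valency at most $f$. Apply Lemma~\ref{lem:thin} with $q=\sqrt{n/f}$. By Lemma~\ref{lem:updates} and~\eqref{eq:total}, the expected total time is $\Ot(n^{k+1}/q)$. The output is correct by Lemma~\ref{lem:correct}.

There are polynomially many searches, so all of them succeed with high probability. Stopping after a sufficiently large multiple of the expected time gives a bounded-error algorithm.
\end{proof}

\section{Learning an Invariant Function}

We now treat functions whose values cost $\Ot(n)$ each. In this section, $k$-tuples are written $(w,v,x)$ with $w\in V^{[k-2]}$. A pair $(w,x)$ is regarded as an element of $V^{[k]\setminus\{k-1\}}$. For $k=2$, the tuple $w$ is empty.

\begin{lemma}\label{lem:learn}
Let $0<\rho\leq1$. Let $Y\subseteq V^{[k-1]}$ and $W=\pi_{k-1}(Y)$ be non-empty unions of classes such that every $w\in W$ has exactly $s\leq\rho^{16}n$ preimages in $Y$. Let $U\colon Y\times V\to\{0,1\}$ be invariant and computable with $\Ot(n)$ gates and memory reads. Then at most three updates make $U$ constant on classes, in expected time
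\[
\Ot\bigl(\rho|Y|n^2+\rho^6n\,\E\mu\bigr),
\]
where $\mu$ is the total mass of these updates.
\end{lemma}

Put $\Omega=Y\times V$ and $M=|\Omega|=|W|sn$. Note that $M\geq n\geq\rho^{-16}$. Throughout the section, $c$ is the colouring at the start of the procedure. Let $\tau\coloneqq\rho^{-9}$. A pair $(w,x)\in W\times V$ is \emph{small} if its class in $c$ has fewer than $\tau$ elements, and \emph{large} otherwise. We call this the \emph{kind} of the pair.

\subsection{Linear Dependencies}

For $w\in W$, let $U_w$ be the $s\times n$ matrix with entries $U(w,v,x)$, where $(w,v)\in Y$ and $x\in V$. Write $U_w=U_w^0+U_w^1$, where $U_w^0$ retains the columns with small $(w,x)$ and $U_w^1$ retains the others. Let $\Lambda_w$ be the sum of the orthogonal projections onto the row spaces of $U_w^0$ and $U_w^1$. We collect these $n\times n$ matrices into one array $\Lambda(w,x',x)\coloneqq\Lambda_w(x',x)$ on $W\times V\times V$.

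\begin{lemma}\label{lem:lambda}
The array $\Lambda$ is invariant, and it vanishes unless $(w,x')$ and $(w,x)$ are of the same kind. Moreover, $U_w\Lambda_w=U_w$ and $\|\Lambda_w\|^2\leq2s$ for all $w\in W$. With high probability, the partition by the values of $\Lambda$ can be computed in time $\Ot(Mn)$.
\end{lemma}
\begin{proof}
For $\iota\in\{0,1\}$, the entries of $(U_w^\iota)^TU_w^\iota$ are an invariant function of $(w,x',x)$ by Fact~\ref{fact:inv}. The same holds for all powers of this matrix. Choose one polynomial that vanishes at $0$ and equals $1$ at every non-zero eigenvalue of all these matrices. It maps each of them to the corresponding projection, so $\Lambda$ is invariant.

The two projections are supported on disjoint sets of columns and have rank at most $s$. This proves the claims about the support, the product, and the norm.

If $B$ consists of a basis of the rows of $U_w^\iota$, then the projection is $B^T(BB^T)^{-1}B$. Gaussian elimination computes it with $O(sn^2)$ field operations. We work modulo one random prime with $O(\log n)$ bits. This preserves the greedily chosen row bases and the equality pattern of all entries, unless the prime divides one of polynomially many non-zero integers of polynomial bit length. Finally, $|W|sn^2=Mn$.
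\end{proof}

Call $\Lambda$ \emph{known} if $\mass_c(\Lambda)\leq\rho^{10}|W|n^2$. This notion is used only in the analysis.

\begin{lemma}\label{lem:split}
If $\Lambda$ is known, then $\Lambda=\Lambda^\circ+N$, where $\Lambda^\circ$ is constant on the classes of $c$ and
\[
\|\Lambda^\circ\|\leq2\sqrt{|Y|},\qquad\|N\|_1\leq L\coloneqq5\rho^5|W|n\sqrt s.
\]
\end{lemma}
\begin{proof}
On each class, let $\Lambda^\circ$ be a value that $\Lambda$ takes on at least half of the class, and $0$ if there is none. Then $\|\Lambda^\circ\|^2\leq2\|\Lambda\|^2\leq4|Y|$. Hence $N=\Lambda-\Lambda^\circ$ has norm at most $(2+\sqrt2)\sqrt{|Y|}$. It has at most $2\mass_c(\Lambda)\leq2\rho^{10}|W|n^2$ non-zero entries. The claim follows from the Cauchy--Schwarz inequality and $|Y|=|W|s$.
\end{proof}

\subsection{The Procedure}

\begin{enumerate}
\item \emph{Sample.} Choose $R\subseteq W\times V$ as follows. Independently and with probability $\rho$, include each class of small pairs as a whole, and each large pair individually. Let $R(w,x)$ be the set of all $x'$ such that $(w,x')$ lies in $R$ and is of the same kind as $(w,x)$. Evaluate $U(w,v,x')$ for all $(w,v)\in Y$ and $(w,x')\in R$.

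\item \emph{Refine.} Update by the function on $\Omega$ that maps $(w,v,x)$ to
\[
\ms{\bigl(U(w,v,x'),\,c(w,x',x)\bigr):x'\in R(w,x)}
\]
if $(w,x)$ is small, and to a special symbol otherwise. Call the result $c'$.

\item \emph{Learn.} For $e=(w,v,x)\in\Omega$, let $\varphi_e$ be the array on $W\times V\times V$ with
\[
\varphi_e(w,x',x)\coloneqq\rho^{-1}U(w,v,x')\quad\text{for }x'\in R(w,x)
\]
and all other entries zero. Compute an array $\Theta$ by Lemma~\ref{lem:predict} below.

\item \emph{Correct.} Choose a uniformly random $e_D$ in each class $D\subseteq\Omega$ of $c'$. For $e\in D$, guess that $U(e)-U(e_D)$ is the integer nearest to $\langle\Theta,\varphi_e-\varphi_{e_D}\rangle$. Store all guesses, list the wrong ones by Fact~\ref{fact:search}, and correct them. The corrected values specify the update by $U$. Carry it out.

\item \emph{Make progress.} If more than $\rho^2M$ guesses were wrong, update by $\Lambda$, using Lemma~\ref{lem:lambda}.
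\end{enumerate}

The small pairs in $R$ form a union of classes. By Fact~\ref{fact:inv}, the function in Step~2 is therefore invariant for every choice of $R$. The sampled large pairs influence only the guesses. Thus all three updates are by invariant functions, and $U$ is constant on classes afterwards.

Let $\mathcal P$ be the distribution of pairs $(e,e')$ in which $e$ is uniform in $\Omega$ and $e'$ is uniform in the $c'$-class of $e$. Then $e'$ is uniform in $\Omega$ as well. Define
\[
\loss(\Theta)\coloneqq\E_{(e,e')\sim\mathcal P}\bigl|\langle\Theta,\varphi_e-\varphi_{e'}\rangle-U(e)+U(e')\bigr|.
\]

\begin{lemma}\label{lem:sample}
$\E_R\loss(\Lambda)\leq3\rho^3$.
\end{lemma}
\begin{proof}
Fix $e=(w,v,x)$. By Lemma~\ref{lem:lambda}, $\E_R\langle\Lambda,\varphi_e\rangle=(U_w\Lambda_w)(v,x)=U(e)$. The vertices $x'$ are sampled in independent groups of size at most $\tau$. By the Cauchy--Schwarz inequality within each group, the variance of $\langle\Lambda,\varphi_e\rangle$ is at most $(\tau/\rho)\sum_{x'}\Lambda(w,x',x)^2$. The average of this bound over $e$ is at most
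\[
\frac{\tau}{\rho}\cdot\frac{2s}{n}\leq2\rho^6.
\]
Both marginals of $\mathcal P$ are uniform for every $R$. Hence $\E_R\loss(\Lambda)\leq2\sqrt{2\rho^6}$.
\end{proof}

\begin{lemma}\label{lem:predict}
A classical randomised algorithm computes, in time $\Ot(\rho Mn)$, a representation of an array $\Theta$ whose entries can be read in polylogarithmic time. If $\Lambda$ is known, then $\E\loss(\Theta)=O(\rho^3\log n)$, where the expectation includes the choice of $R$.
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the space of arrays on $W\times V\times V$ that are constant on the classes of $c$ and vanish at $(w,x',x)$ whenever $(w,x)$ is small. Let $\Pi$ be the orthogonal projection onto $\mathcal S$. Let $J$ consist of the $2|W|n^2$ arrays that have one entry $\pm1$ and are zero elsewhere.

\emph{The algorithm.} Put $m=\lceil\rho M\rceil$. For $t=1,\dots,m$, we maintain $A_t\in\mathcal S$ and a distribution $p_t$ on $J$, and set
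\[
N_t\coloneqq L\sum_{j\in J}p_t(j)\,j,\qquad\Theta_t\coloneqq A_t+N_t.
\]
In step $t$, draw $(e,e')\sim\mathcal P$ and evaluate $U(e)$ and $U(e')$. Let $g_t=\pm(\varphi_e-\varphi_{e'})$ be a subgradient at $\Theta_t$ of the convex function
\[
\Theta\longmapsto\bigl|\langle\Theta,\varphi_e-\varphi_{e'}\rangle-U(e)+U(e')\bigr|.
\]
Update $A_t$ as in Fact~\ref{fact:online}(1) with the vector $\Pi g_t$ and the parameters $a=2\sqrt{|Y|}$ and $B=2\rho^{-1}\sqrt{n/\tau}$. Update $p_t$ as in Fact~\ref{fact:online}(2) with $\ell_t(j)=\rho\langle g_t,j\rangle\in[-1,1]$ and $\theta=1/(2\sqrt s)$. The output is $\Theta_t$ for a uniformly random $t\in[m]$, chosen in advance.

We store $A_t$ as one number per class, and $p_t$ by the weights $\omega_t(j)$ and their sum. Only numbers that differ from their initial value are kept. A step changes $O(n)$ of them, so the total time is $\Ot(mn)$.

\emph{The gradients.} We check that $\|\Pi g_t\|\leq B$. Let $e=(w,v,x)$. If $(w,x)$ is small, then $\Pi\varphi_e=0$. Otherwise, let $X$ be its class in $c$. Each class $D$ with $\pi_{k-1}(D)=X$ has some valency $d_D$ in direction $k-1$. These satisfy $|D|=|X|d_D$ and $\sum_Dd_D=n$. The entries of $\varphi_e$ in $D$ are non-negative and sum to at most $d_D/\rho$. Therefore
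\[
\|\Pi\varphi_e\|^2\leq\sum_D\frac{(d_D/\rho)^2}{|X|d_D}=\frac{n}{\rho^2|X|}\leq\frac{n}{\rho^2\tau}.
\]

\emph{The comparison array.} Suppose that $\Lambda$ is known, and take $\Lambda^\circ$ and $N$ from Lemma~\ref{lem:split}. Obtain $A\in\mathcal S$ from $\Lambda^\circ$ by setting the entries with small $(w,x)$ to zero. The number $\langle\Lambda^\circ-A,\varphi_e\rangle$ is zero if $(w,x)$ is large. If $(w,x)$ is small, it is determined by the multiset in Step~2. It is thus constant on the classes of $c'$ and cancels in the loss. Consequently,
\[
\loss(A+N)=\loss(\Lambda).
\]

\emph{The regret.} Condition on $R$. As $A_t-A\in\mathcal S$, Fact~\ref{fact:online}(1) gives
\[
\frac1m\sum_t\langle g_t,A_t-A\rangle\leq\frac{aB}{\sqrt m}=\frac4\rho\sqrt{\frac{M}{\tau m}}\leq4\rho^3.
\]
The array $N/L$ is a fixed convex combination of elements of $J$. If $j$ is supported at $(w,x',x)$, then $\ell_t(j)$ vanishes unless $e$ or $e'$ projects to $(w,x)$. Hence $\E\ell_t(j)^2\leq2/(|W|n)$. We average Fact~\ref{fact:online}(2) over the convex combination and use $\rho|W|sn\leq m\leq2|W|sn$ to get
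\[
\frac1m\E\sum_t\langle g_t,N_t-N\rangle
\leq\frac{L}{\rho m}\left(\frac{\ln|J|}{\theta}+\frac{2\theta m}{|W|n}\right)
=O\!\left(\frac{L\sqrt s\log n}{\rho^2|W|sn}\right)=O(\rho^3\log n).
\]
The array $\Theta_t$ is independent of the $t$-th sample. By convexity, as in the usual online-to-batch argument~\cite{ccg},
\[
\frac1m\sum_t\E\loss(\Theta_t)\leq\loss(A+N)+O(\rho^3\log n).
\]
Averaging over $R$ and applying Lemma~\ref{lem:sample} finishes the proof.
\end{proof}

Floating-point numbers with $O(\log n)$ bits suffice for the learner, with the sum of the weights kept in a balanced tree. Rounding then adds an inverse polynomial to these bounds. It cannot affect correctness, because Step~4 checks the guesses exactly.

\begin{proof}[Proof of Lemma~\ref{lem:learn}]
It remains to bound the time. Step~1 evaluates $\rho M$ values of $U$ in expectation. Step~2 and the computation of the guesses take expected time $\Ot(\rho n)$ per element of $\Omega$. Step~3 takes time $\Ot(\rho Mn)$.

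If at most $\rho^2M$ guesses are wrong, then the search costs $\Ot(n\sqrt{M(\rho^2M+1)})=\Ot(\rho Mn)$, and Step~5 does nothing. Otherwise, we call the run \emph{expensive}. Steps~4 and~5 then cost $\Ot(Mn)$.

Suppose that $\Lambda$ is known. A wrong guess has error at least $1/2$ before rounding. By Lemma~\ref{lem:predict}, the expected number of wrong guesses is $O(\rho^3M\log n)$. By Markov's inequality, the run is expensive with probability $O(\rho\log n)$. Expensive runs thus add $\Ot(\rho Mn)$ to the expected time.

Suppose that $\Lambda$ is not known. An expensive run makes $\Lambda$ constant on classes, so $\mu>\rho^{10}|W|n^2$ by~\eqref{eq:mass}. Its cost is covered by the second term of the claimed bound, since
\[
Mn=s|W|n^2\leq s\rho^{-10}\mu\leq\rho^6n\mu.\qedhere
\]
\end{proof}

\section{Beating the Exponent \texorpdfstring{$k+1$}{k+1}}

We now combine the three ways of performing a test.

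\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Set $q\coloneqq n^{\alpha/(48k)}$ and $\rho\coloneqq q^{-3}$, and run the algorithm of Section~\ref{sec:tests}. Tests of valency at most $n/q^2$ are performed by Lemma~\ref{lem:thin}. By Lemma~\ref{lem:updates} and~\eqref{eq:total}, they take expected time $\Ot(n^{k+1}/q)$ in total.

Every other test has $|Y|<q^2|C|/n$. Summing over these tests,~\eqref{eq:total} gives
\begin{equation}\label{eq:lines}
\sum|Y|=\Ot(q^2n^{k-1}).
\end{equation}
For such a test, we replace $f_{C,i}$ by a fingerprint. Fix a sufficiently large prime $P=n^{O(1)}$, choose $\xi_1,\dots,\xi_k\in\mathbb F_P$ at random, and let
\[
h(e)\coloneqq\sum_{z\in V}\mathbf 1_C(e[i/z])\prod_{j=1}^k\xi_j^{\,c(e[j/z])}\in\mathbb F_P,
\]
where $c$ is the colouring at the start of the test. The value $h(e)$ is a function of $f_{C,i}(e)$, so $h$ is invariant. Different multisets yield different polynomials in the $\xi_j$ of degree $O(n^k)$. By the Schwartz--Zippel lemma, $h$ and $f_{C,i}$ induce the same partition with high probability. We distinguish two cases.

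\emph{Case 1: $|Y|>(\rho^{16}n)^{k-1}$.} We compute all values of $h$ by one $k$-wise product, absorbing $\mathbf 1_C$ into the $i$-th array, and update by $h$. By~\eqref{eq:lines}, this case occurs
\[
\Ot\bigl(q^2\rho^{-16(k-1)}\bigr)=\Ot\bigl(q^{48k-46}\bigr)
\]
times. Since $q^{48k}=n^\alpha$, these tests take time $\Ot(n^{k+1}/q)$ in total.

\emph{Case 2: $|Y|\leq(\rho^{16}n)^{k-1}$.} Then $Y$ has valency $s\leq\rho^{16}n$ in some direction. Indeed, suppose that a non-empty subset of $V^{k-1}$ contains more than $r$ points of every axis-parallel line that it meets. Induction on the dimension shows that it has more than $r^{k-1}$ points.

After renaming coordinates, we may assume that $i=k$ and that this direction is $k-1$. The sets $Y$ and $\pi_{k-1}(Y)$ were classes when $C$ was queued, so they are unions of classes now. Each of the $O(\log n)$ bits of $h$ is invariant and can be evaluated with $\Ot(n)$ gates and memory reads. We apply Lemma~\ref{lem:learn} to these bits in turn. By~\eqref{eq:lines} and Lemma~\ref{lem:updates}, the expected time for all tests in this case is
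\[
\Ot\bigl(\rho q^2n^{k+1}+\rho^6n^{k+1}\bigr)=\Ot(n^{k+1}/q).
\]

The algorithm uses polynomially many searches, fingerprints, and random primes, so all of them succeed with high probability. It then returns the $k$-WL partition by Lemma~\ref{lem:correct}. We stop it after a sufficiently large multiple of its expected running time $\Ot(n^{k+1}/q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\alpha\leq1$ from Fact~\ref{fact:product}, apply Theorem~\ref{thm:transfer}, and choose any $0<\delta<\alpha/(48k)$. The bound for $\HomInd(\mathcal{TW}_k)$ follows from the reduction after Fact~\ref{fact:inv}.
\end{proof}

\section{Conclusion}

For quantum algorithms, the exponent of the Weisfeiler--Leman algorithm is less than $k+1$ in every dimension $k\geq2$. The saving in Theorem~\ref{thm:transfer} is small, and we have not optimised it. Our result falls short of answering the corresponding classical question.

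\begin{question}
Is there, for every $k\geq2$, a classical algorithm that computes the $k$-WL partition in time $O(n^{k+1-\delta})$ for some $\delta>0$?
\end{question}

Quantum computation enters only in Lemma~\ref{lem:thin} and in Step~4 of the learning procedure. In both places it lists the entries of a test that differ from a proposed value. A classical method for this task with a comparable amortised saving would answer the question. It also remains open whether $\HomInd(\mathcal{TW}_k)$ can be decided in time $O(n^{k-\varepsilon})$, that is, faster than the partition can be written down.

\begin{thebibliography}{99}\small
\bibitem{alppw} J.~Alman, B.~Li, N.~Pant, K.~Pratt, and R.~Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.
\bibitem{beals} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de~Wolf. Quantum lower bounds by polynomials. \emph{J. ACM} 48(4), 2001.
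\bibitem{bbg} C.~Berkholz, P.~Bonsma, and M.~Grohe. Tight lower and upper bounds for the complexity of canonical colour refinement. \emph{Theory Comput. Syst.} 60(4), 2017.
\bibitem{bbht} M.~Boyer, G.~Brassard, P.~H{\o}yer, and A.~Tapp. Tight bounds on quantum searching. \emph{Fortschr. Phys.} 46, 1998.
\bibitem{bs} K.~Bringmann and J.~Slusallek. Current algorith
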